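\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\Zn}{\mathbb{Z}_{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
\newcommand{\res}{\mathord{\upharpoonright}}

\title{Finite computable dimension in categorical theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For each finite $n\geq 2$, we construct an $\aleph_{0}$-categorical structure in a finite language that has computable dimension $n$. We also construct a strongly minimal structure, in an infinite language, that has computable dimension $n$. Thus neither countable nor uncountable categoricity of a theory forces its computable models to have dimension $1$ or $\omega$. Both examples have model complete theories, and both arise by adding constants to a computably categorical structure.
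\end{abstract}

\maketitle

\section{Introduction}

Two computable presentations of a structure need not be computably isomorphic. The number of computable presentations up to computable isomorphism is the \emph{computable dimension} of the structure, and a structure of dimension $1$ is \emph{computably categorical}. In many familiar classes the dimension is always $1$ or $\omega$. Goncharov \cite{gon80} discovered that every finite value also occurs. Examples have since been found among partial orders, lattices, integral domains and nilpotent groups \cite{hkss02}, and among fields \cite{mpss18}. Finite dimension can be produced by adding a constant to a computably categorical structure \cite{cgks99}, and the isomorphisms between the different presentations can be very complicated \cite{tur20,cr22}.

One may also ask which \emph{model-theoretic} conditions rule out finite dimension greater than $1$ (see \cite{ks99,gk00} for this circle of problems). The first conditions to test are $\aleph_{0}$-categoricity and $\aleph_{1}$-categoricity. For decidable theories they do rule it out. The countable models of such a theory have decidable presentations (for $\aleph_{1}$-categorical theories this is due to Harrington \cite{har74} and Khisamiev \cite{khi74}), and decidable structures have dimension $1$ or $\omega$ by a theorem of Nurtazin \cite{nur74}. However, a categorical theory with a computable model can be highly undecidable \cite{km10,and13}. The closest earlier result that we know is due to Semukhin \cite{sem09}, who answered an open question by building a prime model of computable dimension two. To our knowledge, it has remained open whether a model of an $\aleph_{0}$-categorical or of an $\aleph_{1}$-categorical theory can have finite computable dimension greater than $1$.

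Our approach has a parallel in the study of punctual structures. In \cite[Theorem 4.2]{bkn26}, Bazhenov, Koh and Ng combine two devices. The first is the \emph{switch}: interchangeable finite components are joined to the rest of the structure differently in different presentations, so that an isomorphism has to reveal how they were joined. The second is the \emph{pressing strategy} of \cite{kmn17}: the construction does not move on until the opponents have copied the current configuration, and an opponent that copies it wrongly is left non-isomorphic. We use a form of pressing, and a move resembling the switch, against computable opponents, who need not respond at all. The new ingredient is a way of carrying out a switch so that every intermediate configuration is harmless if it lasts forever.

\subsection{Preliminaries}

All languages are computable, and the relations of a computable structure are uniformly computable. We write $\Zn$ for the integers modulo $n$, and $\{\varphi_{e}\}_{e\in\omega}$ for a standard listing of the partial computable functions. A structure is \emph{strongly minimal} if it is infinite and, in every model of its theory, each set of elements definable with parameters is finite or cofinite. The theory of such a structure is $\aleph_{1}$-categorical. We use Fra\"iss\'e's theorem and the Ryll-Nardzewski theorem as in \cite{hod93}.

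\begin{fact}\label{fact:const}
Let $A$ be a computable, computably categorical structure, and let $\bar{c}$ be a tuple from $A$. The computable dimension of $(A,\bar{c})$ is the number of classes into which the computable automorphisms of $A$ divide the orbit of $\bar{c}$.
\end{fact}

Indeed, every computable copy of $(A,\bar{c})$ is computably isomorphic to $(A,\bar{c}')$ for some $\bar{c}'$ in the orbit of $\bar{c}$. A computable isomorphism between two such expansions is a computable automorphism of $A$.

Both of our examples will be read off from a single combinatorial object.

\begin{definition}\label{def:link}
A \emph{link graph} is a directed multigraph whose vertices and edges are each indexed by $\omega$, together with a c.e.~set of \emph{released} edges. The tail $v$ and the head $w$ of an edge $\eps$ are distinct and computable from $\eps$, and we write $\eps:v\to w$. An edge that is not released is \emph{permanent}, and $\Gamma$ denotes the set of permanent edges. The \emph{components} of $\Gamma$ are the classes of vertices connected by permanent edges, ignoring directions.
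\end{definition}

\begin{definition}\label{def:pot}
Let $o$ be a partial function from edges to $\Zn$. A function $\pi$ from vertices to $\Zn$ \emph{fits} an edge $\eps:v\to w$ if $o(\eps)\downarrow=\pi(w)-\pi(v)$. It is a \emph{potential} for $o$ on a set $F$ of edges if it fits every edge in $F$. If such a potential exists, then $o$ is \emph{consistent} on $F$. A function $\lambda$ from vertices to $\Zn$ is \emph{balanced} if it is constant on each component of $\Gamma$.
\end{definition}

A function defined on $F$ is consistent on $F$ iff its signed sum around every cycle in $F$ is $0$. This has two consequences. First, $o$ is consistent on $F$ iff it is consistent on every finite subset of $F$. Second, if $o$ is consistent on a triangle and $\pi$ fits two of its edges, then $\pi$ fits the third.

\

In this article, we show that both kinds of categoricity are compatible with every finite computable dimension. Section \ref{sec:link} contains the only priority argument, which builds a suitable link graph. In Section \ref{sec:sm} we turn this graph into a strongly minimal structure of dimension $n$ (Theorem \ref{thm:sm}). In Section \ref{sec:omega} we turn it into an $\aleph_{0}$-categorical structure of dimension $n$ in a finite language (Theorem \ref{thm:omega}). The latter structure is both prime and saturated, so this strengthens the existence theorem of \cite{sem09}. The strongly minimal example uses an infinite language. We do not know whether an $\aleph_{1}$-categorical example exists in a finite language, or whether a totally categorical example exists.

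\section{Link graphs}\label{sec:link}

\begin{theorem}\label{thm:link}
For each $n\geq 2$, there is a link graph with distinguished vertices $s_{0}=0$ and $s_{1}=1$ such that the following hold.
\begin{enumerate}[label=(\roman*)]
    \item The vertices $s_{0}$ and $s_{1}$ lie in different components of $\Gamma$.
    \item Every computable balanced function $\lambda$ satisfies $\lambda(s_{0})=\lambda(s_{1})$.
    \item Every total computable function from edges to $\Zn$ that is consistent on $\Gamma$ has a computable potential on $\Gamma$.
\end{enumerate}
\end{theorem}

In the applications, each vertex stands for $n$ interchangeable objects, and each edge for a label that aligns the objects at its two ends. Releasing an edge gives its label to every alignment, so that the label no longer restricts automorphisms. Labels which first distinguish objects and are later shared among them are also used in \cite{tur20}. The ferries below play a role comparable to that of the special components in \cite{gon80,cgks99}.

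\begin{proof}
We call $s_{0}$ and $s_{1}$ the \emph{shores}. Let $o_{e}$ be $\varphi_{e}$ reduced modulo $n$, viewed as a partial function on edges. Call $e$ \emph{good} if $o_{e}$ is total and consistent on $\Gamma$. We meet the following requirements.
\begin{align*}
    G:&\text{ No path of permanent edges joins the shores.}\\
    P_{e}:&\text{ It is not the case that }\varphi_{e}\text{ is }0\text{ on the component of }s_{0}\text{ and }1\text{ on the component of }s_{1}.\\
    Q_{e}:&\text{ If }e\text{ is good, then }o_{e}\text{ has a computable potential on }\Gamma.
\end{align*}
Edges are numbered in order of creation. An edge is \emph{live} at a given moment if it has been created and has not yet been released.

\

\emph{Strategy for one $P_{e}$:} Join a witness $y$ to $s_{0}$. If $\varphi_{e}(y)\downarrow=0$, then release this edge and join $y$ to $s_{1}$ instead. We call this move a switch.

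The switch threatens $Q_{j}$. A computable potential for $o_{j}$ must be defined at $y$ before we know whether $y$ will move, and the value of $o_{j}$ on the new edge might contradict that definition. We would like to press $o_{j}$ by keeping the old edge until $o_{j}$ has given an acceptable value to the new one. But this might never happen, and then the two edges would violate $G$.

\

\emph{Strategy for one $Q_{e}$:} We use a \emph{ferry} $r$. This is a vertex which is joined to the two shores alternately, each time by a new edge, and never to both at once. The opponent $o_{e}$ may give these edges any values it likes. Since $\Zn$ is finite, if $o_{e}$ is total then for each $t<2$ there is a value $a_{t}$ that is given to infinitely many of the edges $s_{t}\to r$. We set $\pi(r)=0$ and $\pi(s_{t})=-a_{t}$.

A witness $y$ now travels on the ferry. When $r$ is joined to $s_{0}$ by an edge of value $a_{0}$, we create an edge $r\to y$. This forms a triangle, and we release $s_{0}\to y$ only after $o_{e}$ is seen to be consistent on the triangle. If that never happens, then the triangle is permanent, so $e$ is not good, and the shores are still disconnected. Otherwise $y$ stays aboard until $r$ is joined to $s_{1}$ by an edge of value $a_{1}$, and then lands in the same way. The original value of $\pi(y)$ remains correct throughout.

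\

\emph{The general strategy:} The values $a_{0},a_{1}$ have to be guessed, as does the goodness of $e$. Each guess gets its own vertices for the later requirements. The ferries of those requirements must also respect $Q_{e}$, so they too cross as passengers.

An \emph{outcome} is a function $g:\{0,1\}\times\Zn\to\omega\cup\{\infty\}$. It is \emph{trusting} if for each $t<2$ there is some $a$ with $g(t,a)=\infty$. In that case $a_{t}(g)$ denotes the least such $a$ in $\{0,\dots,n-1\}$. A \emph{strategy} is a finite sequence $\sigma$ of outcomes, and $\code{\sigma}$ is its code in an effective one-to-one numbering. The strategy $\sigma$ works for $P_{|\sigma|}$ and $Q_{|\sigma|}$. It owns a ferry $r_{\sigma}$, a witness $y_{\sigma}$, and counters $N_{\sigma}(t,a)$ for $t<2$ and $a\in\Zn$, all initially $0$. The ferries and witnesses are effectively identified with the vertices $2,3,\dots$.

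We say that $\sigma$, and each vertex it owns, \emph{trusts} $j<|\sigma|$ if $\sigma(j)$ is trusting. Let $x$ be owned by $\sigma$, and suppose that $j$ is the largest number that $\sigma$ trusts. Then $r_{\sigma\res j}$ is the \emph{carrier} of $x$, the vertex $x$ is a \emph{passenger} of this ferry, and $a_{t}(\sigma(j))$ is the \emph{ticket} of $x$ for the shore $s_{t}$. If $\sigma$ trusts no number, then $x$ has no carrier.

\

\emph{Construction:} At stage $v\geq 2$, we \emph{introduce} the vertex $v$ by creating an edge $s_{0}\to v$. From then on, $v$ always has exactly one \emph{mooring}, which is a live edge into $v$ from a shore or from its carrier. The edge just created is its first mooring.

A strategy $\sigma$ is \emph{awake} from the first moment at which both of its vertices have been introduced and
\[
N_{\sigma\res j}(t,a)\geq\min\{\sigma(j)(t,a),\code{\sigma}\}\quad\text{for all }j<|\sigma|\text{ and all }t,a.
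\]
It is \emph{cancelled} from the first moment at which
\[
N_{\sigma\res j}(t,a)>\sigma(j)(t,a)\quad\text{for some }j<|\sigma|\text{ and some }t,a.
\]
Cancelling a strategy cancels all its extensions. At stage $v$, after introducing $v$, we consider each introduced vertex in turn. If its owner is awake and not cancelled, then the vertex carries out one step of the program given below, with all computations run for $v$ steps. The programs use two operations.

\begin{description}
    \item[Crossing] Suppose that $x$ is moored at $s_{t}$ and requests a crossing. If $x$ has no carrier, then we release its mooring and create a new mooring $s_{1-t}\to x$. Otherwise $x$ waits for its carrier to transfer it twice, first to \emph{board} at $s_{t}$ and then to \emph{land} at $s_{1-t}$. The crossing is complete once $x$ is moored at $s_{1-t}$.

    \item[Transfer] Let $r$ be a ferry with mooring $\mu:s_{t}\to r$, and let $x$ be a passenger of $r$ with mooring $\eps$. For boarding, $\eps$ is an edge $s_{t}\to x$, and we create an edge $\eps':r\to x$. For landing, $\eps$ is an edge $r\to x$, and we create an edge $\eps':s_{t}\to x$. In both cases, $r$ waits until $o_{j}$ is consistent on the triangle $\{\mu,\eps,\eps'\}$ for every $j$ that $x$ trusts. Then $\eps$ is released and $\eps'$ becomes the mooring of $x$.

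    If the owner of $x$ is cancelled during the wait, then $\eps'$ is released at once and the transfer ends with $x$ keeping $\eps$. In particular, this happens if the owner of $r$ is cancelled.
\end{description}

Let $e=|\sigma|$. The program of $y_{\sigma}$ is to wait until $\varphi_{e}(y_{\sigma})\downarrow=0$, request one crossing, and then stop. The program of $r_{\sigma}$ runs in rounds $m=0,1,\dots$. At the start of round $m$, the ferry has a mooring $\mu:s_{t}\to r_{\sigma}$, where $t$ is the parity of $m$.
\begin{description}
    \item[Step 1] Wait until the edges $0,\dots,m$ have been created, $o_{e}$ is defined on these edges and on $\mu$, and $o_{e}$ is consistent on those of $0,\dots,m$ that are currently live. Let $a=o_{e}(\mu)$, and increase $N_{\sigma}(t,a)$ by $1$.

    \item[Step 2] List the finitely many passengers of $r_{\sigma}$ that are now waiting to board or land at $s_{t}$, and whose ticket for $s_{t}$ is $a$. Transfer them one after another, skipping any whose owner is cancelled.

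    \item[Step 3] Request a crossing. When it is complete, begin the next round.
\end{description}

\

\emph{Verification:} The construction is effective, so it defines a link graph. The mooring of a vertex changes only during a crossing that the vertex has requested, and it never changes after its owner is cancelled. In particular, the mooring of a ferry is fixed during Steps 1 and 2.

Call a mooring \emph{final} if it is never replaced. A permanent edge is either a final mooring or the edge $\eps'$ of a transfer that never ends. In the second case, the other two edges $\mu,\eps$ of that transfer are final moorings.

\

\emph{$G$ is satisfied:} Fix a moment of the construction. The owner of a carrier is shorter than the owners of its passengers. Hence, following moorings backwards from any introduced vertex leads to a shore, which we call the \emph{side} of that vertex. Each shore is its own side. The two ends of a mooring have the same side, and so do all three vertices involved in a transfer that is in progress. Thus no path of live edges joins the shores. Any finite set of permanent edges is live at some moment, so $G$ holds, and this proves (i).

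\

\emph{The true path:} Define a sequence $p$ of outcomes by letting $p(e)(t,a)$ be the limit in $\omega\cup\{\infty\}$ of the counter $N_{p\res e}(t,a)$. Each $p\res e$ is eventually awake and is never cancelled. We prove the following statements by induction on $e$, where $\sigma=p\res e$.
\begin{enumerate}[label=(\alph*)]
    \item Every crossing requested by $r_{\sigma}$ or $y_{\sigma}$ is completed.
    \item The outcome $p(e)$ is trusting iff $e$ is good.
\end{enumerate}

Statement (a) is immediate if these vertices have no carrier. Otherwise the carrier is $r_{p\res j}$ for some $j<e$ such that $p(j)$ is trusting. For each $t$, this ferry increases the counter $N_{p\res j}(t,a_{t}(p(j)))$ infinitely often. So it completes every round, and at each shore it performs Step 2 infinitely often with $a$ equal to the ticket of $r_{\sigma}$ and $y_{\sigma}$. Since $\sigma$ is never cancelled, a vertex of $\sigma$ that requests a crossing is boarded and later landed.

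For (b), suppose first that $p(e)$ is trusting. Then $r_{\sigma}$ passes Step 1 in every round. Hence $o_{e}$ is total and is consistent on every finite subset of $\Gamma$, so $e$ is good.

Conversely, suppose that $e$ is good. The wait in Step 1 always ends, because eventually the only live edges among $0,\dots,m$ are the permanent ones. Any number trusted by a passenger of $r_{\sigma}$ either equals $e$ or is trusted by $\sigma$, so it is good by the inductive hypothesis. If a transfer in Step 2 never ended, then its triangle would be permanent. Then $o_{j}$ would be consistent on that triangle for every good $j$, and the transfer would end after all. Step 3 ends by (a). Therefore $r_{\sigma}$ completes infinitely many rounds at each shore. Since $\Zn$ is finite, $p(e)$ is trusting.

\

\emph{Each $P_{e}$ is satisfied:} Let $y=y_{p\res e}$. If $\varphi_{e}(y)\downarrow=0$, then by (a), $y$ has a final mooring at $s_{1}$. Otherwise its first mooring, at $s_{0}$, is final. In both cases $P_{e}$ holds.

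To deduce (ii), suppose that $\lambda$ is computable and balanced, with $\lambda(s_{0})\neq\lambda(s_{1})$. The computable function that is $0$ at $v$ if $\lambda(v)=\lambda(s_{0})$, and $1$ otherwise, would violate some $P_{e}$.

\

\emph{Each $Q_{e}$ is satisfied:} Let $e$ be good. Write $o=o_{e}$, $\alpha=p\res e$ and $\beta=p\res(e+1)$. By (b), $p(e)$ is trusting, and we write $a_{t}=a_{t}(p(e))$. It suffices to define a computable $\pi$ that fits every final mooring. Indeed, any other permanent edge forms a triangle with two final moorings, and $o$ is consistent on this triangle.

Set
\[
\pi(r_{\alpha})=0,\qquad\pi(s_{0})=-a_{0},\qquad\pi(s_{1})=-a_{1}.
\]
The ferry $r_{\alpha}$ crosses infinitely often, so it has no final mooring.

Let $D$ be the set of vertices whose owner extends or equals $\beta$. For $x\in D$, define $\pi(x)$ so that $\pi$ fits the first mooring of $x$. We claim that $\pi$ fits every mooring ever held by a vertex of $D$, and we argue by induction on the moment at which the edge becomes a mooring.

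Each $x\in D$ trusts $e$, so it has a carrier $r$, and either $r\in D$ or $r=r_{\alpha}$. Suppose that a transfer at $s_{t}$ replaces the mooring $\eps$ of $x$ by $\eps'$, and let $\mu$ be the mooring of $r$ at that time. By induction, $\pi$ fits $\eps$. If $r\in D$, then $\pi$ also fits $\mu$ by induction. If $r=r_{\alpha}$, then the ticket of $x$ for $s_{t}$ is $a_{t}$, so
\[
o(\mu)=a_{t}=\pi(r_{\alpha})-\pi(s_{t}),
\]
and again $\pi$ fits $\mu$. Since $x$ trusts $e$, the transfer was completed only after $o$ was seen to be consistent on $\{\mu,\eps,\eps'\}$. Hence $\pi$ fits $\eps'$, proving the claim.

Now let $x\notin D\cup\{s_{0},s_{1},r_{\alpha}\}$, and let $\tau$ be its owner. We show that we can effectively decide whether $x$ has a final mooring, and find it if so. Let $K$ be an upper bound for the finite values taken by $p(0),\dots,p(e)$. Only finitely many $\tau$ are initial segments of $\alpha$ or satisfy $\code{\tau}\leq K$. We fix the answers for their vertices non-uniformly, along with $\beta$ and $K$.

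For any other $\tau$, we can find the least $j\leq e$ with $\tau(j)\neq p(j)$, and a pair $(t,a)$ at which these two outcomes differ. Note that $\tau\res j=p\res j$. There are two cases.
\begin{itemize}
    \item If $\tau(j)(t,a)<p(j)(t,a)$, then $\tau$ is eventually cancelled. We run the construction until this has happened and $x$ has been introduced. The mooring of $x$ at that moment is final.

    \item If $\tau(j)(t,a)>p(j)(t,a)$, then $p(j)(t,a)$ is finite, and so it is at most $K<\code{\tau}$. The counter $N_{\tau\res j}(t,a)$ never reaches $\min\{\tau(j)(t,a),\code{\tau}\}$. Thus $\tau$ is never awake, and the first mooring of $x$ is final.
\end{itemize}

We define $\pi(x)$ for these vertices by recursion on $|\tau|$. If $x$ has no final mooring, then let $\pi(x)=0$. If its final mooring is $\eps:v\to x$, then let $\pi(x)=\pi(v)+o(\eps)$. Here $v$ is a shore or has a shorter owner, so the recursion is well founded. The resulting function $\pi$ is computable and fits every final mooring. This gives (iii). Theorem~\ref{thm:link} is proved.
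\end{proof}

\

For the rest of the article, fix $n\geq 2$ and a link graph as in Theorem \ref{thm:link}. For each edge $\eps$, let $D_{\eps}=\{0\}$ if $\eps$ is permanent, and let $D_{\eps}=\Zn$ if $\eps$ is released. These sets are uniformly c.e. We shall apply (iii) in the following form.

\begin{fact}\label{fact:correct}
Let $\kappa$ be any function from vertices to $\Zn$. Suppose that some total computable $o$ satisfies $o(\eps)=\kappa(v)-\kappa(w)$ for every permanent edge $\eps:v\to w$. Then there is a computable $\pi$ such that $\kappa+\pi$ is balanced.
\end{fact}

Indeed, $-\kappa$ is a potential for $o$ on $\Gamma$, so $o$ has a computable potential $\pi$. The difference of two potentials is balanced.

\section{Strongly minimal structures}\label{sec:sm}

\begin{theorem}\label{thm:sm}
For each $n\geq 2$, there is a computable, computably categorical structure $M$ with elements $c_{0},c_{1}$ such that $(M,c_{0},c_{1})$ has computable dimension $n$. The structure $(M,c_{0},c_{1})$ is strongly minimal, and its theory is model complete.
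\end{theorem}

\begin{proof}
The domain of $M$ is the disjoint union of the sets $X_{v}=\{v\}\times\Zn$, one for each vertex $v$, and $Y_{\eps}=\{\eps\}\times\Zn\times D_{\eps}$, one for each edge $\eps$. For each vertex $v$ and each edge $\eps:v\to w$, we have the relations
\begin{align*}
    C_{v}&=\{((v,a),(v,a+1))\mid a\in\Zn\},\\
    R_{\eps}&=\{((v,a),(w,a+d),(\eps,a,d))\mid a\in\Zn,\ d\in D_{\eps}\}.
\end{align*}
The domain is c.e., and the relations are uniformly computable on it. Listing the domain without repetitions gives a computable presentation, which we identify with $M$. Let $c_{t}=(s_{t},0)$.

\

\emph{The theory:} Every basic relation is finite. So for each finite sublanguage, the reduct of any model of the theory consists of a fixed finite structure together with infinitely many elements that occur in no relation. A formula involves only finitely many symbols, and hence defines a finite or cofinite set. This gives strong minimality.

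If one model is a substructure of another, then each basic relation is the same finite set in both. The inclusion is therefore elementary for each finite sublanguage, which gives model completeness. Neither argument is affected by the constants.

\

\emph{Automorphisms:} For balanced $\lambda$, define $g_{\lambda}$ by
\[
g_{\lambda}(v,a)=(v,a+\lambda(v)),\qquad g_{\lambda}(\eps,a,d)=(\eps,\,a+\lambda(v),\,d+\lambda(w)-\lambda(v)),
\]
where $\eps:v\to w$ in the second equation. This is an automorphism of $M$, since $\lambda(w)=\lambda(v)$ whenever $D_{\eps}\neq\Zn$.

Conversely, an automorphism rotates each cycle $X_{v}$ by some amount $\lambda(v)$. The relations $R_{\eps}$ for permanent $\eps$ force $\lambda$ to be balanced, and each element of $Y_{\eps}$ is determined by the first two entries of its triple. So every automorphism has the form $g_{\lambda}$. It is computable iff $\lambda$ is computable.

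\

\emph{$M$ is computably categorical:} Let $B$ be a computable copy of $M$, and fix an isomorphism $h:B\to M$, which need not be computable. For each $v$, search for an element $b_{v}$ of the cycle $C_{v}^{B}$, and write $h(b_{v})=(v,\kappa(v))$. For $b$ on this cycle, let $\psi(b)\in\Zn$ be the number of steps from $b_{v}$ to $b$. Then $\psi$ is computable, and $h(b)=(v,\psi(b)+\kappa(v))$.

For each edge $\eps:v\to w$, search for a triple $(b,b',z)\in R_{\eps}^{B}$ and let $o(\eps)=\psi(b')-\psi(b)$. The function $o$ is total and computable. If $\eps$ is permanent, then $h(b)$ and $h(b')$ have the same second coordinate, so $o(\eps)=\kappa(v)-\kappa(w)$. By Fact \ref{fact:correct}, there is a computable $\pi$ such that $\lambda=\kappa+\pi$ is balanced.

The isomorphism $g_{-\lambda}\circ h$ sends each $b$ on the cycle $C_{v}^{B}$ to $(v,\psi(b)-\pi(v))$. Every other element of $B$ is the last entry of a unique triple in a unique $R_{\eps}^{B}$. We can search for that triple, and the images of its first two entries determine the image of the third. Hence $g_{-\lambda}\circ h$ is computable.

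\

\emph{The computable dimension:} By Theorem \ref{thm:link}(i), a balanced function can take any pair of values at $s_{0},s_{1}$. So the orbit of $(c_{0},c_{1})$ consists of all pairs $((s_{0},a),(s_{1},b))$ with $a,b\in\Zn$. By Theorem \ref{thm:link}(ii), computable automorphisms preserve $b-a$. Any two pairs with the same value of $b-a$ are related by $g_{\lambda}$ for a constant function $\lambda$. The orbit therefore splits into exactly $n$ classes, and Fact \ref{fact:const} applies. Theorem~\ref{thm:sm} is proved.
\end{proof}

\section{Countably categorical structures}\label{sec:omega}

\begin{theorem}\label{thm:omega}
For each $n\geq 2$, there is a computable, computably categorical structure $A$, in a language with three binary and two unary relation symbols, and an element $c$ such that $(A,c)$ has computable dimension $n$. The theory of $(A,c)$ is $\aleph_{0}$-categorical and model complete.
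\end{theorem}

The structure $M$ has infinitely many $1$-types, so we can no longer represent the sets $X_{v}$ by elements. Instead, they will be the possible colours of longer and longer tuples. This way of placing infinitely many finite sets in an $\aleph_{0}$-categorical structure goes back to Cherlin and Hrushovski (see \cite{eh90}). The gadgets that reduce the language to a finite one are a variant of an encoding of Hrushovski (see \cite{cpz11}); related encodings are used for computable structures in \cite{km10,and13}. We have to check that all computable copies remain under control, although the class of permitted gadgets is only c.e.

\begin{proof}
The language $L$ consists of binary symbols $E,K,S$ and unary symbols $I,F$. The symbol $E$ is always interpreted as an equivalence relation. A tuple is \emph{transversal} if its entries are pairwise inequivalent. Two tuples are \emph{apart} if their concatenation is transversal.

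For each vertex $v$, let $k_{v}=\max\{v,1\}$. Thus $k_{v}=1$ exactly when $v$ is a shore. A \emph{coloured structure} is an $L$-structure together with, for each $v$, a function $\chi_{v}$ from transversal $k_{v}$-tuples to $\Zn$ which depends only on the $E$-classes of the entries. We regard it as a relational structure, with a predicate for each condition $\chi_{v}=a$. There are only finitely many coloured structures of each finite size, up to isomorphism.

\

\emph{Tests and gadgets:} Fix an effective list of \emph{tests} $(v_{j},w_{j},T_{j})$, $j\in\omega$, consisting of
\begin{itemize}
    \item the \emph{edge tests} $(v,w,D_{\eps})$, one for each edge $\eps:v\to w$, and
    \item the \emph{difference tests} $(v,v,\{d\})$, one for each vertex $v$ and each $d\in\Zn$.
\end{itemize}
Choose a computable, strictly increasing sequence of lengths $\ell_{j}\geq k_{v_{j}}+k_{w_{j}}$. A \emph{$j$-gadget} is a transversal tuple $(q_{1},\dots,q_{\ell_{j}})$ such that
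\[
I(q_{1}),\qquad F(q_{\ell_{j}}),\qquad S(q_{i},q_{i+1})\text{ for all }i<\ell_{j},\qquad K(q_{i},q_{i'})\text{ for all }i\neq i'.
\]
Its \emph{source} consists of its first $k_{v_{j}}$ entries, and its \emph{target} of the next $k_{w_{j}}$ entries. It \emph{leads from $\bar{x}$ to $\bar{y}$} if its source and target are entrywise $E$-equivalent to $\bar{x}$ and $\bar{y}$ respectively.

A coloured structure is \emph{admissible} if, for every $j$, each $j$-gadget with source $\bar{x}$ and target $\bar{y}$ satisfies
\begin{equation}\label{eq:test}
\chi_{w_{j}}(\bar{y})-\chi_{v_{j}}(\bar{x})\in T_{j}.
\end{equation}
Let $\mathcal{K}$ be the class of finite admissible structures, including the empty one. It is closed under substructures. It is c.e., because a finite structure contains only finitely many gadgets and the sets $T_{j}$ are uniformly c.e.

\

\emph{Amalgamation:} Let $U,V\in\mathcal{K}$ intersect in a common substructure $W$. On $U\cup V$, interpret each of $K,S,I,F$ as the union of its two interpretations. Let $E$ be the equivalence relation generated by $E^{U}\cup E^{V}$. It restricts to the given relations, and any class that meets both $U$ and $V$ also meets $W$.

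If all the classes of a transversal tuple meet $U$, then the tuple inherits its colour from $U$, and likewise for $V$. When both rules apply, all the classes meet $W$, so the rules agree. All remaining transversal tuples get colour $0$.

No $K$-edge joins $U\setminus W$ to $V\setminus W$. Hence every gadget lies inside $U$ or inside $V$, and the amalgam is admissible.

\

\emph{Construction:} Call a countable admissible structure \emph{generic} if, for each $V\in\mathcal{K}$, every embedding of a substructure of $V$ into it extends to an embedding of $V$. We obtain a computable generic structure $A^{+}$ as the union of a chain in $\mathcal{K}$, by enumerating these extension tasks and meeting each one with the amalgamation above. Let $A$ be the reduct of $A^{+}$ to $L$.

By back-and-forth, every finite partial isomorphism between generic structures extends to an isomorphism. If both structures are computable, then the extension can be taken to be computable. This is because only finitely many colourings apply to a given finite set, so we can decide whether a finite map is a partial isomorphism.

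In particular, $A^{+}$ is homogeneous, and its automorphism group has finitely many orbits on tuples of each length. The same is then true of $A$, and of any expansion of $A$ by a constant. By the Ryll-Nardzewski theorem, all these structures are $\aleph_{0}$-categorical. Note also that $E$ has infinitely many classes in $A$.

\

\emph{Gadgets detect colours:} We claim that the following holds in $A^{+}$.
\begin{itemize}
    \item[$(*)$] If $\bar{x}$ and $\bar{y}$ are apart and have lengths $k_{v_{j}}$ and $k_{w_{j}}$, then some $j$-gadget leads from $\bar{x}$ to $\bar{y}$ iff \eqref{eq:test} holds.
\end{itemize}
One direction is admissibility. For the other, assume \eqref{eq:test}, and extend the substructure on $\bar{x}\bar{y}$ by new elements $q_{1},\dots,q_{\ell_{j}}$. Put the first $k_{v_{j}}+k_{w_{j}}$ of them in the classes of the corresponding entries of $\bar{x}\bar{y}$, and put the others in distinct new classes. Give colour $0$ to transversal tuples that involve a new class. Add only those instances of $K,S,I,F$ that are required to make $(q_{1},\dots,q_{\ell_{j}})$ a $j$-gadget.

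Any gadget in this extension is a $K$-clique, so it consists entirely of old elements or entirely of new ones. In the latter case it starts at $q_{1}$, follows $S$, and ends at $q_{\ell_{j}}$. Since the lengths of different tests are distinct, it is the intended $j$-gadget. The extension is therefore admissible, and $(*)$ follows by genericity.

Genericity also provides, for all $v,w$, tuples $\bar{x},\bar{y}$ that are apart and satisfy $\chi_{v}(\bar{x})=\chi_{w}(\bar{y})$. So by $(*)$, $A$ contains a gadget for every edge test.

\

\emph{Recolouring:} Let $\lambda$ be balanced. Replacing each $\chi_{v}$ by $\chi_{v}+\lambda(v)$ does not change the left side of \eqref{eq:test} for a difference test, or for the test of a permanent edge. For the test of a released edge, \eqref{eq:test} holds trivially. Thus this recolouring is a bijection of $\mathcal{K}$ with itself that preserves embeddings. It follows that the structure $A^{\lambda}$, obtained by recolouring $A^{+}$ in this way, is again generic.

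An isomorphism from $A^{\lambda}$ to $A^{+}$ is the same as an automorphism $g$ of $A$ such that
\begin{equation}\label{eq:shift}
\chi_{v}(g\bar{x})=\chi_{v}(\bar{x})+\lambda(v)\quad\text{for all }v\text{ and all transversal }k_{v}\text{-tuples }\bar{x}.
\end{equation}

Conversely, let $g$ be any embedding of $A$ into itself. We show that \eqref{eq:shift} holds for some balanced $\lambda$. The map $g$ sends $j$-gadgets to $j$-gadgets. Applying $(*)$ to the difference tests shows that $g$ preserves $\chi_{v}(\bar{y})-\chi_{v}(\bar{x})$ whenever $\bar{x}$ and $\bar{y}$ are apart. Any two transversal $k_{v}$-tuples are both apart from a third, so \eqref{eq:shift} holds for a unique function $\lambda=\lambda_{g}$.

If $\eps:v\to w$ is permanent, then take a gadget for its test. Both this gadget and its image under $g$ satisfy \eqref{eq:test} with $T_{j}=\{0\}$, and hence $\lambda_{g}(v)=\lambda_{g}(w)$. So $\lambda_{g}$ is balanced. If $g$ is computable, then so is $\lambda_{g}$.

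\

\emph{$A$ is computably categorical:} Let $B$ be a computable copy of $A$, and fix an isomorphism $h:B\to A$, which need not be computable. For each $v$, search for a transversal $k_{v}$-tuple $\bar{b}_{v}$ in $B$, and let $\kappa(v)=\chi_{v}(h\bar{b}_{v})$. We claim that the functions
\[
\psi_{v}(\bar{x})=\chi_{v}(h\bar{x})-\kappa(v)
\]
on transversal $k_{v}$-tuples of $B$ are uniformly computable. Given $\bar{x}$, find a $k_{v}$-tuple $\bar{z}$ that is apart from $\bar{b}_{v}$ and apart from $\bar{x}$. Search for $d,d'\in\Zn$, a gadget for the test $(v,v,\{d\})$ leading from $\bar{b}_{v}$ to $\bar{z}$, and a gadget for the test $(v,v,\{d'\})$ leading from $\bar{z}$ to $\bar{x}$. By $(*)$, the search succeeds and $\psi_{v}(\bar{x})=d+d'$.

For each edge $\eps:v\to w$, search $B$ for a gadget for the test of $\eps$. If its source is $\bar{x}$ and its target is $\bar{y}$, then let $o(\eps)=\psi_{w}(\bar{y})-\psi_{v}(\bar{x})$. The function $o$ is total and computable. If $\eps$ is permanent, then $\chi_{w}(h\bar{y})=\chi_{v}(h\bar{x})$, so $o(\eps)=\kappa(v)-\kappa(w)$. By Fact \ref{fact:correct}, there is a computable $\pi$ such that $\lambda=\kappa+\pi$ is balanced.

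Expand $B$ to a coloured structure $B^{+}$ using the uniformly computable colourings $\psi_{v}-\pi(v)$. Since
\[
\psi_{v}(\bar{x})-\pi(v)=\chi_{v}(h\bar{x})-\lambda(v),
\]
the map $h$ is an isomorphism from $B^{+}$ to $A^{-\lambda}$. Hence $B^{+}$ is a computable generic structure, and so it is computably isomorphic to $A^{+}$. In particular, $B$ is computably isomorphic to $A$.

\

\emph{The computable dimension:} Call $x\in A$ \emph{plain} if none of $K(x,x)$, $S(x,x)$, $I(x)$, $F(x)$ holds. The only colours carried by a single element are $\chi_{s_{0}}$ and $\chi_{s_{1}}$. By genericity, every pair of values for these colours occurs on a plain element. Let $c$ be plain.

Let $x,x'$ be plain, and suppose that $\lambda$ is balanced and satisfies
\begin{equation}\label{eq:plain}
\chi_{s_{t}}(x')=\chi_{s_{t}}(x)+\lambda(s_{t})\quad\text{for }t=0,1.
\end{equation}
Then $x\mapsto x'$ is a partial isomorphism from $A^{\lambda}$ to $A^{+}$. It extends to an automorphism of $A$, which can be taken to be computable if $\lambda$ is computable. By Theorem \ref{thm:link}(i), some balanced $\lambda$ satisfies \eqref{eq:plain}. So the orbit of $c$ is exactly the set of plain elements.

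Let $\delta(x)=\chi_{s_{1}}(x)-\chi_{s_{0}}(x)$. If $x,x'$ are plain and $\delta(x)=\delta(x')$, then a constant function $\lambda$ satisfies \eqref{eq:plain}, so some computable automorphism sends $x$ to $x'$. On the other hand, if $g$ is a computable automorphism, then $\lambda_{g}(s_{0})=\lambda_{g}(s_{1})$ by Theorem \ref{thm:link}(ii), and so $g$ preserves $\delta$. Since $\delta$ takes all $n$ values on plain elements, Fact \ref{fact:const} shows that $(A,c)$ has computable dimension $n$.

\

\emph{Model completeness:} Let $g$ be an embedding of $(A,c)$ into itself. By \eqref{eq:shift}, $g$ embeds $A^{\lambda_{g}}$ into $A^{+}$. Both of these are generic, so on each finite set containing $c$, the map $g$ agrees with an automorphism of $(A,c)$. Thus $g$ is elementary. By $\aleph_{0}$-categoricity, every embedding between countable models of the theory of $(A,c)$ is elementary, and model completeness follows from the L\"owenheim--Skolem theorem. Theorem~\ref{thm:omega} is proved.
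\end{proof}

\begin{thebibliography}{CGKS99}

\bibitem[And13]{and13}
U.~Andrews.
The degrees of categorical theories with recursive models.
\emph{Proc. Amer. Math. Soc.}, 141:2501--2514, 2013.

\bibitem[BKN26]{bkn26}
N.~Bazhenov, H.~T. Koh, and K.~M. Ng.
Primitive recursive categoricity spectra of functional structures.
arXiv:2603.08010, 2026.

\bibitem[CGKS99]{cgks99}
P.~Cholak, S.~Goncharov, B.~Khoussainov, and R.~A. Shore.
Computably categorical structures and extensions by constants.
\emph{J. Symb. Log.}, 64:13--37, 1999.

\bibitem[CPZ11]{cpz11}
E.~Casanovas, R.~Pel\'aez, and M.~Ziegler.
On many-sorted $\omega$-categorical theories.
\emph{Fund. Math.}, 214:285--294, 2011.

\bibitem[CR22]{cr22}
B.~F. Csima and D.~Rossegger.
Degrees of categoricity and treeable degrees.
arXiv:2209.04524, 2022.

\bibitem[EH90]{eh90}
D.~M. Evans and P.~R. Hewitt.
Counterexamples to a conjecture on relative categoricity.
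\emph{Ann. Pure Appl. Logic}, 46:201--209, 1990.

\bibitem[GK00]{gk00}
S.~Goncharov and B.~Khoussainov.
Open problems in the theory of constructive algebraic systems.
In \emph{Computability Theory and Its Applications}, Contemp. Math. 257, pages 145--170. Amer. Math. Soc., 2000.

\bibitem[Gon80]{gon80}
S.~S. Goncharov.
Problem of the number of non-self-equivalent constructivizations.
\emph{Algebra and Logic}, 19:401--414, 1980.

\bibitem[Har74]{har74}
L.~Harrington.
Recursively presentable prime models.
\emph{J. Symb. Log.}, 39:305--309, 1974.

\bibitem[HKSS02]{hkss02}
D.~R. Hirschfeldt, B.~Khoussainov, R.~A. Shore, and A.~M. Slinko.
Degree spectra and computable dimensions in algebraic structures.
\emph{Ann. Pure Appl. Logic}, 115:71--113, 2002.

\bibitem[Hod93]{hod93}
W.~Hodges.
\emph{Model Theory}.
Cambridge University Press, 1993.

\bibitem[Khi74]{khi74}
N.~G. Khisamiev.
On strongly constructive models of a decidable theory.
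\emph{Izv. Akad. Nauk Kazakh. SSR Ser. Fiz.-Mat.}, no.~1:83--84, 1974.

\bibitem[KM10]{km10}
B.~Khoussainov and A.~Montalb\'an.
A computable $\aleph_{0}$-categorical structure whose theory computes true arithmetic.
\emph{J. Symb. Log.}, 75:728--740, 2010.

\bibitem[KMN17]{kmn17}
I.~Kalimullin, A.~Melnikov, and K.~M. Ng.
Algebraic structures computable without delay.
\emph{Theoret. Comput. Sci.}, 674:73--98, 2017.

\bibitem[KS99]{ks99}
B.~Khoussainov and R.~A. Shore.
Effective model theory: the number of models and their complexity.
In \emph{Models and Computability}, London Math. Soc. Lecture Note Ser. 259, pages 193--239. Cambridge University Press, 1999.

\bibitem[MPSS18]{mpss18}
R.~Miller, B.~Poonen, H.~Schoutens, and A.~Shlapentokh.
A computable functor from graphs to fields.
\emph{J. Symb. Log.}, 83:326--348, 2018.

\bibitem[Nur74]{nur74}
A.~T. Nurtazin.
Strong and weak constructivizations and computable families.
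\emph{Algebra and Logic}, 13:177--184, 1974.

\bibitem[Sem09]{sem09}
P.~Semukhin.
Prime models of finite computable dimension.
\emph{J. Symb. Log.}, 74:336--348, 2009.

\bibitem[Tur20]{tur20}
D.~Turetsky.
Coding in the automorphism group of a computably categorical structure.
\emph{J. Math. Log.}, 20, 2020. arXiv:1905.07850.

\end{thebibliography}

\end{document}
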